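\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Continuity of quantum tori]{A short proof that quantum tori are continuous for quantum Gromov--Hausdorff distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rieffel proved that the quantum tori $A_\theta$, with the metrics defined by
any continuous length function $\ell$ on $\T^d$, depend uniformly continuously
on $\theta$ for quantum Gromov--Hausdorff distance. We prove this by mapping
$A_\theta$ and $A_\psi$ directly into each other with Gaussian Schur
multipliers. No continuous fields or finite-dimensional approximations are
used. The proof gives the explicit bound
\[
\dist_q(A_\theta,A_\psi)\le
\int_{\R^d}\ell\big(\|\theta-\psi\|^{1/2}x\big)\,e^{-\pi|x|^2}\,dx ,
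\]
in which the exponent $1/2$ cannot be improved.
\end{abstract}

\maketitle

\section{Introduction}

The quantum tori $A_\theta$ are obtained from the ordinary torus by letting
its coordinate functions commute only up to phases, which are specified by a
skew-symmetric matrix $\theta$. One expects a small change of the phases to
produce a small change of the space, even though it may change the algebraic
structure completely. Rieffel introduced quantum Gromov--Hausdorff distance in
\cite{R2} in order to give meaning to such expectations. His main theorem
(theorem~9.2 of \cite{R2}) says that $\theta\mapsto A_\theta$ is uniformly
continuous for this distance, when all the metrics are defined by one length
function on $\T^d$. Our purpose is to give a short and elementary proof of
that theorem, in its full generality.

The original proof occupies sections 8--11 of \cite{R2}. It first uses a
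Fej\'er kernel to replace each $A_\theta$ by a finite-dimensional subspace.
It then invokes the theorem that the quantum tori form a continuous field of
$C^*$-algebras, deduces that the Lip-norms and state spaces of these subspaces
vary continuously, and joins nearby subspaces by means of finitely many
continuous fields of states. Several other proofs have appeared since. Li
\cite{Li} obtained the theorem from a general criterion for continuous fields
of ergodic actions. Latr\'emoli\`ere \cite{L1} extended it to include fuzzy
tori, and Junge, Rezvani and Zeng \cite{JRZ} approached matrix approximation
through harmonic analysis. Kerr and Li \cite{KL} treated stronger distances by
subtrivializing the field, and Latr\'emoli\`ere \cite{L2} treated his
propinquity by an explicit construction in the regular representations. These
papers contain much that is not attempted here. But all the proofs known to me
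combine continuity of the field with an approximation and compactness argument.

We need neither ingredient. Let $h=\|\theta-\psi\|$. If we damp the $p$-th
Fourier coefficient of an element of $A_\theta$ by $e^{-\pi h|p|^2/2}$, and
read the result as an element of $A_\psi$, we obtain a completely positive
map. The reason is simply that the $d\times d$ matrix $hI+i(\psi-\theta)$ is
positive. Going from $A_\theta$ to $A_\psi$ and back in this way amounts to
averaging the action of $\T^d$ against a Gaussian of width $\sqrt h$, and this
hardly moves Lipschitz elements. The theorem follows.

Both halves of this argument have antecedents. Estimating the distance by a
pair of positive maps which are almost inverse to each other is the method
that Rieffel used for matrix algebras and the sphere \cite{R3}. It was put in
general form by van Suijlekom \cite{vS}, and by Kaad and Kyed \cite{KK}, and
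our Proposition~3.1 is a version of this known principle. The estimate for an
average of the action is also Rieffel's \cite{R1}. The Gaussian maps are
lattice versions of the quasi-free completely positive maps of CCR algebras
\cite{DVV}. Gaussian smoothing was used by Kaschek, Neumaier and Waldmann
\cite{KNW} to deform states, and heat kernels were used by Cornean \cite{Co}
to compare the spectra of magnetic operators. Closest to the present paper is
the work of Gerhold and Shalit \cite{GS} and of Gerhold, Pandey, Shalit and
Solel \cite{GPSS}. Using Weyl unitaries, they dilate the generators of one
quantum torus to a multiple of the generators of another. In this way they
recover the continuity of the field, as well as the H\"older-$1/2$ estimate of
Haagerup and R{\o}rdam \cite{HR} for the generators. The maps of our
Lemma~4.1 are in substance the compressions which go with their dilations. What
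I have not seen elsewhere is the observation that these maps control the whole
Lipschitz ball at once, and so prove Rieffel's theorem directly, with an
explicit rate.

Section~2 recalls the definitions, and Section~3 gives the estimate for a pair
of positive maps. In Section~4 we construct the maps and prove the theorem. No
result of \cite{R2} is used. Beyond the fact that the quantum tori are compact
quantum metric spaces \cite{R1}, which the statement presupposes, we use only
textbook material, chiefly the Schur product theorem and the Fourier transform
of the Gaussian. An appendix, which is not needed for the theorem, shows that
the exponent we obtain is the best possible.

\section{Quantum Gromov--Hausdorff distance}

The definitions in this section are those of \cite{R2}. The reader may take an
{\em order-unit space} to be a real vector space $A$ of bounded self-adjoint
operators which contains the identity operator $e$, with the operator order
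and norm. Its state space $S(A)$ is the $w^*$-compact convex set of positive
linear functionals taking value $1$ at $e$. For a seminorm $L$ on $A$ and for
$\mu,\nu\in S(A)$, set
\[
\rho_L(\mu,\nu)=\sup\{|\mu(a)-\nu(a)|:L(a)\le1\}.
\]
We call $L$ a {\em Lip-norm}, and $(A,L)$ a {\em compact quantum metric
space}, if the null-space of $L$ is $\R e$ and $\rho_L$ gives $S(A)$ the
$w^*$-topology. In that case $\rho_L$ is finite, because
$s\rho_L(\mu,\nu)=\rho_L(\mu,(1-s)\mu+s\nu)$ tends to $0$ as $s$ decreases to
$0$.

Let $(A,L_A)$ and $(B,L_B)$ be compact quantum metric spaces. A seminorm $L$
on $A\oplus B$ {\em induces} $L_A$ and $L_B$ if
\[
L_A(a)=\inf_{b\in B}L(a,b)\quad\mbox{and}\quad L_B(b)=\inf_{a\in A}L(a,b).
\]
We regard $S(A)$ and $S(B)$ as subsets of $S(A\oplus B)$ by means of the
coordinate projections.

\bigskip
\noindent
{\bf 2.1 DEFINITION.} The {\em quantum Gromov--Hausdorff distance}
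$\dist_q(A,B)$ is the infimum, over all Lip-norms $L$ on $A\oplus B$ which
induce $L_A$ and $L_B$, of the Hausdorff distance between $S(A)$ and $S(B)$
for $\rho_L$.

\section{Bridges from positive maps}

To bound $\dist_q(A,B)$ we must produce a Lip-norm on $A\oplus B$. As in
\cite{R2} we take the maximum, denoted by $\vee$, of $L_A$, $L_B$, and a
``bridge'' which ties the two summands together.

\bigskip
\noindent
{\bf 3.1 PROPOSITION.} {\em Let $(A,L_A)$ and $(B,L_B)$ be compact quantum
metric spaces, and let $\gamma>0$. Suppose that $\Phi:A\to B$ and
$\Psi:B\to A$ are unital positive linear maps such that, for all $a\in A$ and
$b\in B$,}
\begin{itemize}
\item[1)] $L_B(\Phi a)\le L_A(a)$ {\em and} $L_A(\Psi b)\le L_B(b)$;
\item[2)] $\|a-\Psi\Phi a\|\le\gamma L_A(a)$ {\em and}
$\|b-\Phi\Psi b\|\le\gamma L_B(b)$.
\end{itemize}
{\em Then $\dist_q(A,B)\le\gamma$.}

\bigskip
\noindent
{\it\bfseries Proof.} Set
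\[
L(a,b)=L_A(a)\vee L_B(b)\vee\gamma^{-1}\|\Phi a-b\|
\vee\gamma^{-1}\|a-\Psi b\|.
\]
The hypotheses give $L(a,\Phi a)=L_A(a)$ and $L(\Psi b,b)=L_B(b)$, so $L$
induces $L_A$ and $L_B$. If $\mu\in S(A)$, then $\mu\circ\Psi\in S(B)$, and
\[
|\mu(a)-\mu(\Psi b)|\le\|a-\Psi b\|\le\gamma L(a,b).
\]
Thus $\rho_L(\mu,\mu\circ\Psi)\le\gamma$. Likewise
$\rho_L(\nu,\nu\circ\Phi)\le\gamma$ for $\nu\in S(B)$. So the Hausdorff
distance between $S(A)$ and $S(B)$ is at most $\gamma$.

It remains to check that $L$ is a Lip-norm. Its null-space is $\R(e_A,e_B)$
because $\Phi$ and $\Psi$ are unital. The map
$(t,\mu,\nu)\mapsto t\mu+(1-t)\nu$ carries the compact space
$[0,1]\times S(A)\times S(B)$ onto $S(A\oplus B)$. It is continuous for
$\rho_L$, since the distance between the images of $(t,\mu,\nu)$ and
$(t',\mu',\nu')$ is at most
\[
|t-t'|\,\rho_L(\mu,\nu)+\rho_{L_A}(\mu,\mu')+\rho_{L_B}(\nu,\nu'),
\]
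and $\rho_L(\mu,\nu)\le\rho_{L_A}(\mu,\nu\circ\Phi)+\gamma<\infty$. Hence the
$\rho_L$-topology on $S(A\oplus B)$ is compact. It is finer than the
$w^*$-topology, since each element of $A\oplus B$ is a $\rho_L$-Lipschitz
function on the states. As the $w^*$-topology is Hausdorff, the two topologies
agree. \qed

\section{Quantum tori}

Let $\Theta$ be the space of real skew-symmetric $d\times d$ matrices. We
write $|\cdot|$ for the Euclidean norm, and we give $\Theta$ the corresponding
operator norm. Let $\{\xi_q\}$ be the standard basis of $\ell^2(\Z^d)$. For
$\theta\in\Theta$ and $p\in\Z^d$ define a unitary operator $U^\theta_p$ by
\[
U^\theta_p\xi_q=e^{i\pi p\cdot\theta q}\,\xi_{p+q}.
\]
Then $U^\theta_pU^\theta_q=e^{i\pi p\cdot\theta q}U^\theta_{p+q}$, and the
closed linear span of the $U^\theta_p$'s is a $C^*$-algebra, the quantum torus
$\bar A_\theta$. The group $\T^d=\R^d/\Z^d$ has a strongly continuous ergodic
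action $\alpha$ on $\bar A_\theta$, given by
$\alpha_x(U^\theta_p)=e^{2\pi ip\cdot x}U^\theta_p$.

Fix a continuous length function $\ell$ on $\T^d$. Thus $\ell$ is
non-negative, even and subadditive, and vanishes exactly at $0$. We view
$\alpha$ and $\ell$ as defined also on $\R^d$, by periodicity. Set
\[
L_\theta(a)=\sup\{\|\alpha_x(a)-a\|/\ell(x):x\in\T^d,\ x\ne0\},
\]
and let $A_\theta$ consist of the self-adjoint elements of $\bar A_\theta$ on
which $L_\theta$ is finite. Theorem~2.3 of \cite{R1} says that this
construction gives a compact quantum metric space for any ergodic action of a
compact group on a unital $C^*$-algebra. In particular, $(A_\theta,L_\theta)$
is one.

\bigskip
\noindent
{\bf 4.1 KEY LEMMA.} {\em Let $\theta,\psi\in\Theta$, and let
$h\ge\|\theta-\psi\|$. Then there is a unital completely positive map
$\Phi:\bar A_\theta\to\bar A_\psi$ such that}
\[
\Phi(U^\theta_p)=e^{-\pi h|p|^2/2}\,U^\psi_p\qquad(p\in\Z^d).
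\]

\medskip
\noindent
{\it\bfseries Proof.} The matrix $i(\psi-\theta)$ is Hermitian of norm at most
$h$, so $M=\pi(hI+i(\psi-\theta))$ is positive semi-definite. Hence
$(r,q)\mapsto r\cdot Mq$ is a positive semi-definite kernel on $\Z^d$. By the
Schur product theorem so are its pointwise powers, and thus its exponential,
and thus also
\begin{align*}
K(r,q)&=e^{-\pi h|r|^2/2}\;e^{r\cdot Mq}\;e^{-\pi h|q|^2/2}\\
&=e^{-\pi h|r-q|^2/2}\;e^{i\pi r\cdot(\psi-\theta)q}.
\end{align*}
Since $K(q,q)=1$, there are unit vectors $v_q$ in some Hilbert space with
$\langle v_q,v_r\rangle=K(r,q)$. Define an isometry $V$ by
$V\xi_q=\xi_q\otimes v_q$, and set $\Phi(T)=V^*(T\otimes1)V$ for bounded
operators $T$ on $\ell^2(\Z^d)$. Then $\Phi$ is unital and completely
positive, and
\[
\langle\Phi(T)\xi_q,\xi_r\rangle=K(r,q)\,\langle T\xi_q,\xi_r\rangle .
\]
For $T=U^\theta_p$ the right-hand side vanishes unless $r=p+q$. In that case,
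because $q\cdot(\psi-\theta)q=0$, it equals
\[
e^{-\pi h|p|^2/2}\,e^{i\pi p\cdot(\psi-\theta)q}\,e^{i\pi p\cdot\theta q}
=e^{-\pi h|p|^2/2}\,e^{i\pi p\cdot\psi q}.
\]
This is the stated formula. By continuity $\Phi$ carries $\bar A_\theta$ into
$\bar A_\psi$. \qed

\bigskip
We come to the main theorem. Its last assertion is theorem~9.2 of \cite{R2}.

\bigskip
\noindent
{\bf 4.2 THEOREM.} {\em For $h>0$ set}
\[
\gamma(h)=\int_{\R^d}\ell(\sqrt h\,x)\,e^{-\pi|x|^2}\,dx .
\]
{\em If $\|\theta-\psi\|\le h$, then $\dist_q(A_\theta,A_\psi)\le\gamma(h)$.
Consequently, for every $\e>0$ there is a $\delta>0$ such that
$\dist_q(A_\theta,A_\psi)<\e$ for all $\theta,\psi\in\Theta$ with
$\|\theta-\psi\|<\delta$, and this holds for any choice of norm on $\Theta$.}

\bigskip
\noindent
{\it\bfseries Proof.} Let $\Phi:\bar A_\theta\to\bar A_\psi$ and
$\Psi:\bar A_\psi\to\bar A_\theta$ be the maps given by Lemma~4.1 for this
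$h$. We check the two conditions of Proposition~3.1. By symmetry it is enough
to consider $a\in A_\theta$.

The map $\Phi$ has norm $1$, and it commutes with $\alpha$, as one sees on the
$U^\theta_p$'s. Therefore
\[
\|\alpha_x(\Phi a)-\Phi a\|=\|\Phi(\alpha_x(a)-a)\|\le\|\alpha_x(a)-a\|.
\]
So $\Phi a\in A_\psi$ and $L_\psi(\Phi a)\le L_\theta(a)$, which is
Condition~1.

Next, we have
\[
\Psi\Phi a=\int_{\R^d}\alpha_{\sqrt h\,x}(a)\,e^{-\pi|x|^2}\,dx ,
\]
because both sides define bounded linear maps on $\bar A_\theta$ which
multiply $U^\theta_p$ by $e^{-\pi h|p|^2}$. Since $e^{-\pi|x|^2}$ has integral
$1$, it follows that
\[
\|a-\Psi\Phi a\|\le\int_{\R^d}\|a-\alpha_{\sqrt h\,x}(a)\|\,e^{-\pi|x|^2}\,dx
\le\gamma(h)L_\theta(a),
\]
which is Condition~2. Thus $\dist_q(A_\theta,A_\psi)\le\gamma(h)$.

Finally, $\ell$ is bounded and continuous with $\ell(0)=0$, so
$\gamma(h)\to0$ as $h\to0$ by dominated convergence. Given $\e$, choose
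$\delta>0$ with $\gamma(\delta)<\e$. Passing to another norm on the
finite-dimensional space $\Theta$ changes $\delta$ only by a constant
factor. \qed

\bigskip
Two further kinds of Lip-norm are constructed in \cite{R1} (theorems 3.1 and
4.2), and the same proof applies to them. For $X\in\R^d$ let $\partial_Xa$ be
the derivative of $t\mapsto\alpha_{tX}(a)$ at $0$. Given a norm
$\|\cdot\|_{\mathfrak g}$ on $\R^d$, one can take
\[
L_\theta(a)=\sup\{\|\partial_Xa\|:\|X\|_{\mathfrak g}\le1\}
\leqno(4.3)
\]
on the self-adjoint once-differentiable elements. This case is also treated in
section~9 of \cite{R2}. If $\|\cdot\|_{\mathfrak g}$ comes from an inner
product with orthonormal basis $\{E_j\}$, one can instead take the norm of the
commutator with the Dirac operator. This is
\[
L_\theta(a)=\Big\|\sum\nolimits_j\partial_{E_j}a\otimes c_j\Big\|
\leqno(4.4)
\]
on the self-adjoint smooth elements, where the $c_j$'s are anticommuting
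self-adjoint unitary matrices. (For continuity with Dirac operators, without a
rate, see \cite{Li}.)

\bigskip
\noindent
{\bf 4.5 PROPOSITION.} {\em For either of the Lip-norms $(4.3)$ and $(4.4)$,}
\[
\dist_q(A_\theta,A_\psi)\le\|\theta-\psi\|^{1/2}
\int_{\R^d}\|x\|_{\mathfrak g}\,e^{-\pi|x|^2}\,dx .
\]

\medskip
\noindent
{\it\bfseries Proof.} Being bounded and equivariant, $\Phi$ preserves
differentiability and commutes with each $\partial_X$. Since $\Phi$ is
completely contractive, Condition~1 holds in both cases. Condition~2 follows
as before, with $\|\cdot\|_{\mathfrak g}$ in place of $\ell$, from
\[
\|\alpha_X(a)-a\|\le\|\partial_Xa\|\le\|X\|_{\mathfrak g}L_\theta(a).
\]
The first inequality comes from integrating $\alpha_{tX}(\partial_Xa)$ over
$[0,1]$, and the second is clear for (4.3). For (4.4), write $X=\sum x_jE_j$.
Then $2\,\partial_Xa\otimes1$ is the anticommutator of the sum in (4.4) with
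$1\otimes\sum x_jc_j$, which has norm $\|X\|_{\mathfrak g}$. \qed

\section*{Appendix. An example where the square root is attained}

Let $d=2$, and let $\ell(x)$ be the Euclidean distance from $x$ to $\Z^2$. For
a positive integer $n$ let $h=1/(2n^2)$, and let $\theta$ be the
skew-symmetric matrix with $\theta_{12}=h$, so that $\|\theta\|=h$. We show
that
\[
\sqrt h/220\le\dist_q(A_\theta,A_0)\le\sqrt h/2 .
\]
The upper bound comes from Theorem~4.2, since
$\int_{\R^2}|x|e^{-\pi|x|^2}dx=1/2$. For the lower bound we use the familiar
incompatibility of anticommuting observables, which here appears at the length
scale $1/n$.

The unitaries $u=U^\theta_{(n,0)}$ and $v=U^\theta_{(0,n)}$ anticommute. Let
$f$ be the continuous function on the unit circle such that $f(-z)=-f(z)$ and
\[
f(e^{2\pi is})=\min\{1,\,16s,\,8-16s\}\qquad(0\le s\le1/2).
\]
Set $a=f(u)$ and $b=f(v)$. Since $\alpha_x(a)=f(e^{2\pi inx_1}u)$, we have
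$L_\theta(a)\le16n$, and similarly for $b$. Since $f$ is odd, $a$ and $b$
anticommute. Thus $(a\pm b)^2=a^2+b^2\le2$, and $\pm a\pm b\le\sqrt2$ for all
choices of signs.

The vector state $\tau$ defined by $\xi_0$ is a trace on the von Neumann
algebra generated by $\bar A_\theta$. It vanishes on the non-zero powers of
$u$ and $v$, so $\tau(|a|)$ and $\tau(|b|)$ both equal the mean of $|f|$,
which is $7/8$. If $y\ge a$ and $y\ge-a$, and if $P$ is the spectral
projection of $a$ for $[0,\infty)$, then
\[
\tau(y)=\tau(PyP)+\tau((1-P)y(1-P))\ge\tau(|a|)=7/8. \leqno(*)
\]
The same is true with $b$ in place of $a$.

Now let $L$ be a Lip-norm on $A_\theta\oplus A_0$ which induces $L_\theta$ and
$L_0$, and for which the two state spaces are at Hausdorff distance less than
$\e$. Set $R=17n$ and $\eta=2R\e$. Whenever $L(y,y')\le2R$, the largest
spectral values of $y$ and $y'$ differ by at most $\eta$, since they are the
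maxima of $y$ and $y'$ over the states.

Choose $a',b'\in A_0$ with $L(a,a')<R$ and $L(b,b')<R$. Then
$\pm a'\pm b'\le\sqrt2+\eta$. But $A_0$ is the space of real Lipschitz
functions on $\T^2$, so it contains $c'=|a'|$, and $L_0(c')\le L_0(a')<R$.
Moreover
\[
\pm a'-c'\le0\quad\mbox{and}\quad c'\pm b'\le\sqrt2+\eta .
\]
Choose $c\in A_\theta$ with $L(c,c')<R$. Comparing largest spectral values
again, we obtain
\[
\pm a\le c+\eta\quad\mbox{and}\quad\pm b\le\sqrt2+2\eta-c .
\]
We apply $(*)$ to the two right-hand sides and add, to find that
$\sqrt2+3\eta\ge7/4$. Hence $\eta>1/9$, and so
$\e>1/(306\,n)>\sqrt h/220$. This proves the lower bound.

\end{document}
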